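\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\lambda}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title[Residues of multiple Dirichlet series]{Demazure--Lusztig operators and residues of Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

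\begin{abstract}
Brubaker and Bump conjectured that the double Dirichlet series of $n$th order
$L$-functions introduced by Friedberg, Hoffstein and Lieman are $(n-2)$-fold
residues of the $n$th order Weyl group multiple Dirichlet series of type $A_n$.
They proved this for $n=3$. We prove it for all $n$, over every number field
containing the $2n$th roots of unity. It follows from a general formula that
expresses residues in simply laced type through the metaplectic
Demazure--Lusztig operators of Chinta, Gunnells and Pusk\'as. We also show that
an $(n-1)$-fold residue of the series of type $A_r$ is, up to zeta factors, the
series of type $A_{r-n}$.
\end{abstract}

\maketitle

\section{Introduction}

A Weyl group multiple Dirichlet series is a series in several complex variables
whose coefficients are built from $n$th order Gauss sums and whose functional
equations are governed by a root system \cite{bbcfh,bbf2,cg}. When $n=2$ the
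Gauss sums are elementary, and the series are sums of quadratic $L$-functions.
When $n>2$ no $L$-functions are visible in them. Nevertheless Friedberg,
Hoffstein and Lieman \cite{fhl} continued to $\C^2$ two series of the rough shape
\[
\sum_m \frac{L(u_1,\chi_m)}{|m|^{u_2}}\qquad\text{and}\qquad
\sum_m \frac{g(\chi_m)L(u_1,\bar\chi_m)}{|m|^{u_2+1/2}},
\]
where $\chi_m$ is the $n$th power residue symbol and $g(\chi_m)$ its Gauss sum.
Brubaker and Bump \cite{bb} proposed an explanation: these series should be
$(n-2)$-fold residues of the $n$th order series of type $A_n$.

Earlier work on such residues is of three kinds. The first is direct
computation. Brubaker and Bump proved their conjecture for $n=3$, where there is
a single residue to take and the coefficients of the cubic theta function
\cite{patterson} are available. Over the rational function field, where the
series are rational functions, explicit computations were made by Chinta
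\cite{chinta} and Chinta--Mohler \cite{cm}.

The second concerns theta representations. Kazhdan and Patterson \cite{kp} showed
that the Whittaker coefficients of theta functions on $n$-fold covers of
$\GL_{n-1}$ and $\GL_n$ are essentially determined by local relations, and Gao
\cite{gao} studied this phenomenon for other groups. Banks, Bump and Lieman
\cite{bbl} found a single $n$th order $L$-function in the Whittaker coefficient
of the Eisenstein series on the cover of $\GL_n$ induced from the theta function
on $\GL_{n-1}$. Related unramified Whittaker functions were studied by Suzuki
\cite{suzuki} and Cai \cite{cai2}.

The third is the work of Diaconu, Ion, Pa\c{s}ol and Popa \cite{dipp} on the case
$n=2$. They express the residue at a short simple root through the root system
orthogonal to that root.

We approach the problem through the metaplectic Demazure--Lusztig operators
$\T_w$ of Chinta, Gunnells and Pusk\'as \cite{cgp}. These satisfy the relations
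of the usual Hecke algebra, and the $p$-part of a Weyl group multiple Dirichlet
series is $\sum_w\T_w(1)$. We regard the residue at a set $J$ of simple roots as
a linear function of the $p$-part, and show that it does not distinguish $\T_j$
from the scalar $|p|^{-1}$ when $j\in J$. This is the form that the relations of
Kazhdan and Patterson take in our setting. It lets us collapse the sum over the
Weyl group to a sum over cosets, one prime at a time, although the series is not
an Euler product.

The outcome is a formula for the residue, in any simply laced type, whenever the
components of $J$ have Coxeter number at least $n-1$ (Theorem
\ref{thm:general}). From it we deduce the conjecture of Brubaker and Bump for all
$n$ (Theorem \ref{thm:bb}), and an analogue of the result of \cite{dipp} for all
$n$ in type $A$ (Theorem \ref{thm:reduction}). In the last section we find second
moments of $L$-functions among the residues in types $A_{2n-1}$ and $E_6$. We do
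not treat smaller Coxeter numbers, for which the local relations no longer
determine the theta coefficients.

\section{Notation}\label{sec:notation}

Fix $n\geq2$. Let $\Phi$ be a simply laced root system, not necessarily
irreducible, with simple roots $\alpha_1,\dots,\alpha_r$, simple reflections
$\sigma_i$, Weyl group $W$, root lattice $\Lambda$ and Weyl vector $\rho$. Let
$B$ be the invariant form with $B(\alpha_i,\alpha_i)=2$. Put
$Q(\la)=B(\la,\la)/2$ and $w\cdot\la=w(\la-\rho)+\rho$.

A subset $J\subset\{1,\dots,r\}$ determines $\Phi_J$, $W_J$, $\Lambda_J$ and the
set ${}^JW$ of shortest representatives for $W_J\backslash W$. Put
\[
\Lambda^J=\{\mu\in\Lambda: B(\mu,\alpha_j)\equiv0 \bmod n\text{ for all }j\in J\}.
\]
We call $\la$ \emph{$J$-antidominant} if $B(\la,\alpha_j)\leq0$ for $j\in J$. The
\emph{outer degree} of a monomial $x^\la\in\C[\Lambda]$ is the class of $\la$ in
$\Lambda/\Lambda_J$, and $f^{(\delta)}$ is the part of $f$ of outer degree
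$\delta$.

Choose $0<v<1$ and numbers $g_j$, $j\in\Z/n\Z$, with $g_0=-1$ and
$g_jg_{-j}=v^{-1}$ for $j\neq0$. Written out on monomials, the Demazure--Lusztig
operators of \cite{cgp} are
\begin{equation}\label{eq:T}
\T_ix^\la=(1-v)\,\frac{x^{n\alpha_i}-x^{(t+1)n\alpha_i}}{1-x^{n\alpha_i}}\,x^\la
+vg_{k+1}\,x^{\la+(k+1)\alpha_i},
\end{equation}
where $k=-B(\la,\alpha_i)$ and $t=\lfloor k/n\rfloor$. The exponents on the right
lie on the segment from $\la$ to $\sigma_i\cdot\la=\la+(k+1)\alpha_i$. Only the
integers $B(\la,\alpha_i)$ enter, so we may also take $\la$ in the weight
lattice, or in $\Z^{r+1}$ in type $A_r$.

We use the following results of \cite{cgp}. The $\T_i$ satisfy the braid
relations and $(\T_i-v)(\T_i+1)=0$. Hence $\T_w$ is defined, and the sums
$\E_J=\sum_{w\in W_J}\T_w$ and $\E=\sum_{w\in W}\T_w$ satisfy
\begin{equation}\label{eq:E}
\T_j\E_J=\E_J\T_j=v\E_J\quad(j\in J),\qquad \E=\E_J\sum_{w\in{}^JW}\T_w .
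\end{equation}
The operator
\begin{equation}\label{eq:I}
\I_i=(1-v)x^{n\alpha_i}-(1-x^{n\alpha_i})\T_i
\end{equation}
is the Chinta--Gunnells action of $\sigma_i$, followed by multiplication by
$x^{n\alpha_i}(1-vx^{n\alpha_i})$. The products $\I_w$ along reduced words
satisfy $\I_wx^{n\la}=x^{nw\la}\I_w$. Theorems 3 and 4 of \cite{cgp} combine to
give
\begin{equation}\label{eq:cgp}
\prod_{\alpha>0}(1-x^{n\alpha})\,\E=\sum_{w\in W}\sgn(w)
\prod_{\alpha>0,\ w^{-1}\alpha>0}(1-vx^{n\alpha})\;\I_w .
\end{equation}

Put $N=\E(1)$, $N_J=\E_J(1)$ and $W_J(v)=\sum_{w\in W_J}v^{l(w)}$. Define the
space of \emph{relations}
\[
\RR_J=\sum_{j\in J}(x^{n\alpha_j}-v)\C[\Lambda]+\sum_{j\in J}(\T_j-v)\C[\Lambda].
\]
Between Laurent polynomials, $\equiv$ means congruence modulo $\RR_J$.

Now let $F$ be a number field containing the $2n$th roots of unity. Let $S$ be a
finite set of places containing the archimedean ones and those that divide $n$ or
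ramify over $\mathbb{Q}$, such that the ring $\OO$ of $S$-integers is principal.
Write $|c|=\#\OO/c\OO$, and let $\zeta$ be the zeta function of $\OO$. The free
$\Z/n\Z$-module $\OO^\times/\OO^{\times n}$ embeds in
$F_S^\times/F_S^{\times n}$, where $F_S$ is the product of the completions at
$S$. Fix a complement $R$. For each prime ideal of $\OO$ fix a generator $p$ with
class in $R$, and let $\cC$ be the group generated by these elements. At the
prime $p$ the parameters are always
\[
v=|p|^{-1},\qquad g_j=\sum_{a\in(\OO/p)^\times}\Bigl(\frac ap\Bigr)^j\psi(a/p).
\]
Here $(\frac ap)$ is the $n$th power residue symbol, and $\psi$ is the
$S$-component of the standard character of $\mathbb{A}_F/F$.

Let $\{\ ,\ \}$ be the bicharacter of $\cC$ with $\{p,p'\}=(\frac p{p'})$ for
$p\neq p'$ and $\{p,p\}=1$. Since $-1$ is an $n$th power, the reciprocity law
gives $\{c,c'\}=[c,c']\{c',c\}$ for all $c,c'$, where $[\ ,\ ]$ is a bicharacter
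of $R$ given by the Hilbert symbol of $F_S$.

Write elements of $\Lambda\otimes\cC$ as
$C=\prod_iC_i^{\alpha_i}=\prod_pp^{\la_p}$, and put
$|C|^{-s}=\prod_i|C_i|^{-s_i}$. Let $b_{ij}$ be $B(\alpha_i,\alpha_j)$, $1$ or
$0$ according as $i<j$, $i=j$ or $i>j$. Set
\[
\xi(C)=\prod_{i,j}\{C_i,C_j\}^{b_{ij}},\qquad
\beta(C,D)=\prod_{i,j}[C_i,D_j]^{b_{ij}} .
\]
Then, with no coprimality assumption,
\begin{equation}\label{eq:xi}
\xi(DC)=\xi(D)\xi(C)\beta(C,D)\prod_{i,j}\{D_i,C_j\}^{B(\alpha_i,\alpha_j)} .
\end{equation}
Let $\Psi$ be any function on the finite group $\Lambda\otimes R$. To a family
$f$ of Laurent polynomials $f_p=\sum f_p(\la)x^\la$, almost all with constant
term $1$, we attach the twisted Euler product
\[
Z[f](s;\Psi)=\sum_{C=\prod p^{\la_p}}\xi(C)\,\Psi(C)\,|C|^{-s}\prod_pf_p(\la_p).
\]
Since $\xi$ and $\Psi$ depend only on the $\la_p$ modulo $n$, a factor of $f_p$
lying in $\C[n\Lambda]$ comes out of $Z[f]$ as an ordinary Euler factor.

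The \emph{Weyl group multiple Dirichlet series} is
$Z_\Phi(s;\Psi)=Z[N](s;\Psi)$. For $m_1,\dots,m_r\in\cC\cap\OO$, the twisted
series $Z_\Phi(s;m,\Psi)$ is obtained by inserting $\prod_i\{m_i,C_i\}^{-1}$ and
replacing $N$ at $p$ by $x^{\ell}\E(x^{-\ell})$, where
$B(\ell,\alpha_i)=\ord_pm_i$. By \eqref{eq:cgp} these are the series of
\cite{cg}, whose variables are our $s_i+1$. The functions $\Psi$ used there
correspond to ours by restriction to $\Lambda\otimes R$. We write $\Res_J$ for
multiplication by $\prod_{j\in J}(s_j-1/n)$ followed by evaluation at $s_j=1/n$
for $j\in J$. For $D\in\Lambda\otimes R$ define a function on
$\Lambda_J\otimes R$ by $\Psi_D(C)=\beta(C,D)\Psi(DC)$.

\begin{theorem}\label{thm:general}
If a component of $\Phi_J$ has Coxeter number greater than $n$, then
$\Res_JZ_\Phi=0$. Suppose that every component has Coxeter number $n-1$ or $n$.
Then for each $p$ there is $P_p\in\C[\Lambda^J]$ with
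\[
P_p^{(0)}=1,\qquad P_p\equiv\sum_{w\in{}^JW}\T_w(1).
\]
For any such choice,
\[
\Res_JZ_\Phi(s;\Psi)=Z[P](s;\Psi^J)\big|_{s_j=1/n,\ j\in J},\qquad
\Psi^J(D)=\Res_JZ_{\Phi_J}(s;\Psi_D).
\]
Here the terms of $Z[P]$ are grouped according to $(C_i)_{i\notin J}$, and the
remaining variables have large real part.
\end{theorem}

We write the series of \cite{fhl} through their $p$-parts, as in \cite{cm}. With
$q=|p|$, let $h_1,h_2$ be the multiplicative functions of two variables whose
generating series $\sum h_i(p^j,p^k)X^jY^k$ are
\begin{align*}
H_1&=\frac{1-XY}{(1-X)(1-Y)(1-q^{n-1}X^nY^n)},\\
H_2&=\frac{1-q^{n/2-1}X^{n-1}Y^n+(1-X)\sum_{b=1}^{n-1}g_bq^{b/2-1}X^{b-1}Y^b}
{(1-X)(1-q^{n/2-1}Y^n)(1-q^{n/2}X^nY^n)} .
\end{align*}
Thus $h_1(p^j,p^k)$ is $q^{(n-1)\min(j,k)/n}$ if $n$ divides $\min(j,k)$, and is
$0$ otherwise. For a function $\Psi'$ on $R^2$ put
\begin{align*}
Z_1(u_1,u_2;\Psi')&=\sum_{d,m\in\cC\cap\OO}
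\frac{\{m,d\}\,h_1(d,m)\Psi'(d,m)}{|d|^{u_1}|m|^{u_2}},\\
Z_2(u_1,u_2;\Psi')&=\sum_{d,m\in\cC\cap\OO}
\frac{\{m,m\}\{m,d\}^{-1}h_2(d,m)\Psi'(d,m)}{|d|^{u_1}|m|^{u_2}} .
\end{align*}

\begin{theorem}\label{thm:bb}
Let $n\geq3$ and $\Phi=A_n$.
\begin{enumerate}[(i)]
\item If $J=\{2,\dots,n-1\}$, $u_1=s_1+1-\frac1n$ and $u_2=s_n+1-\frac1n$, then
\[
\Res_JZ_{A_n}(s;\Psi)=
\frac{Z_1(u_1,u_2;\Psi')}{\zeta(nu_1)\,\zeta(nu_2)\,\zeta(nu_1+nu_2-n+1)} .
\]
\item If $J=\{3,\dots,n\}$, $u_1=s_2+1-\frac1n$ and $u_2=s_1+\frac12$, then
\[
\Res_JZ_{A_n}(s;\Psi)=
\frac{Z_2(u_1,u_2;\Psi')}{\zeta(nu_1)\,\zeta(nu_2-\frac n2+1)\,\zeta(nu_1+nu_2-\frac n2)} .
\]
\end{enumerate}
In each case $\Psi\mapsto\Psi'$ is a linear map onto the space of all functions
on $R^2$.
\end{theorem}

\begin{theorem}\label{thm:reduction}
Let $r\geq n\geq2$, $k=r-n+1$ and $J=\{k+1,\dots,r\}$. There is a surjective
linear map $\Psi\mapsto\Psi'$ such that
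\[
\Res_JZ_{A_r}(s;\Psi)=Z_{A_{r-n}}(s_1,\dots,s_{r-n};\Psi')
\prod_{i=1}^{k}\zeta\bigl(n(s_i+\dots+s_k+1)\bigr)^{-1}.
\]
For $r=n$ the series of type $A_0$ is understood to be a constant.
\end{theorem}

These theorems are proved in Sections \ref{sec:general}, \ref{sec:bb} and
\ref{sec:reduction}.

\section{Basic properties of the relations}\label{sec:props}

Everything in this section is local. The main point is Proposition
\ref{prop:span}, which gives a spanning set for $\C[\Lambda]/\RR_J$.

\begin{lemma}\label{lem:straighten}
The polynomial $\E_Jx^\la$ is a linear combination of polynomials $\E_Jx^\mu$,
where $\mu\in\la+\Lambda_J$ is $J$-antidominant and lies in the convex hull of
$W_J\cdot\la$. The coefficients are universal polynomials in $v^{\pm1}$ and the
$g_i$.
\end{lemma}

\begin{proof}
Use induction on the height, within the finite set of points of $\la+\Lambda_J$
in this hull. If $B(\la,\alpha_j)=1$ for some $j\in J$, then
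$\T_jx^\la=-x^\la$ by \eqref{eq:T}, so $\E_Jx^\la=0$ by \eqref{eq:E}. If
$B(\la,\alpha_j)\geq2$, put $\mu=\sigma_j\cdot\la$. Then
$\E_J\T_jx^\mu=v\E_Jx^\mu$ expresses $\E_Jx^\la$ through exponents of smaller
height on the segment from $\mu$ to $\la$.
\end{proof}

\begin{lemma}\label{lem:N}
The exponents of $N$ lie in the convex hull of $W\cdot0$, and so are nonnegative
combinations of simple roots. The constant term of $N$ is $1$, and
$N^{(0)}=N_J$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:T}. The same formula shows, by induction
on $l(w)$, that $\T_w(1)$ is a multiple of $x^{w\cdot0}$ plus terms $x^\la$ with
$Q(\la-\rho)<Q(\rho)$. Only $w=1$ contributes to the constant term, which gives
the second claim. By \eqref{eq:E} we have $W_J(v)N^{(0)}=\E_JN^{(0)}$. A
$J$-antidominant nonnegative combination $\mu$ of the $\alpha_j$, $j\in J$, has
$B(\mu,\mu)\leq0$ and so vanishes. By Lemma \ref{lem:straighten}, $N^{(0)}$ is
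therefore a multiple of $N_J$. Now compare constant terms.
\end{proof}

\begin{lemma}\label{lem:relations}
The space $\RR_J$ is spanned by the elements
\[
x^{\la+n\alpha_j}-vx^\la\qquad\text{and}\qquad
r_{j,\la}=x^\la-g_ax^{\la+a\alpha_j},
\]
where $j\in J$, $\la\in\Lambda$, and $a\in\{1,\dots,n\}$ is congruent to
$B(\rho-\la,\alpha_j)$ modulo $n$. It is graded by outer degree and stable under
multiplication by $\C[\Lambda^J]$. Moreover $\E_Jf\equiv W_J(v)f$ for all $f$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:T} we have $k+1=nt+a$. Hence
\begin{equation}\label{eq:Tmod}
(\T_j-v)x^\la=-v^{t+1}r_{j,\la}\quad\text{modulo }(x^{n\alpha_j}-v)\C[\Lambda].
\end{equation}
This gives the spanning set. Its elements are homogeneous, and multiplication by
$x^\mu$ with $\mu\in\Lambda^J$ permutes them. The last claim follows by applying
$\T_jf\equiv vf$ repeatedly.
\end{proof}

The next argument is the count of free orbits familiar from \cite{kp,gao}.

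\begin{prop}\label{prop:span}
If a component of $\Phi_J$ has Coxeter number greater than $n$, then
$\RR_J=\C[\Lambda]$. If all components have Coxeter number $n-1$ or $n$, then
each $x^\la$ is congruent to zero or to a multiple of some $x^\mu$ with
$\mu\in\Lambda^J\cap(\la+\Lambda_J)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:relations}, monomials whose exponents lie in one orbit for the
dot action of $W_J\ltimes n\Lambda_J$ are congruent up to nonzero scalars. If $n$
divides $B(\rho-\la,\alpha_j)$, then $x^\la\equiv-vx^\la$, so $x^\la\equiv0$. It
follows that
\begin{equation}\label{eq:wall}
x^\la\equiv0\quad\text{if $n$ divides $B(\rho-\la,\alpha)$ for some
$\alpha\in\Phi_J$.}
\end{equation}
Otherwise we can move $\la$ in its orbit so that $0<B(\rho-\la,\alpha)<n$ for all
positive $\alpha\in\Phi_J$.

Consider a component with Coxeter number $h$ and highest root $\theta$. The
restriction $\omega$ of $-\la$ to it is dominant. Since $B(\rho,\theta)=h-1$, we
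have $B(\omega,\theta)\leq n-h$. This is impossible if $h>n$, and forces
$\omega=0$ if $h=n$.

If $h=n-1$, then $\omega$ is zero or minuscule. In the latter case let $w$ be the
product of the longest element of the stabilizer of $\omega$ with the longest
element of the component. On the component, $w\rho=\rho-h\omega$, because the
positive roots not orthogonal to $\omega$ sum to $h\omega$. Hence
$w^{-1}(\rho+\omega)=\rho+nw^{-1}\omega$. So $w^{-1}\cdot\la$ pairs into $n\Z$
with the roots of the component. We do this for each component in turn.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We need two known facts. Both hold for every $S$ as in Section
\ref{sec:notation}.

\begin{enumerate}[(A)]
\item The series $Z_\Phi(s;m,\Psi)$ continues meromorphically to $\C^r$. Its
product with $\prod_i(s_i-1/n)$ is holomorphic where all $\Re s_i>1/(2n)$, and on
compact subsets of that region it grows at most polynomially in
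$|m_1\cdots m_r|$.
\item For $\Phi=A_1$, the residue of $Z_\Phi(s;m,\Psi)$ at $s=1/n$ is unchanged
when $m$ is multiplied by an $n$th power.
\end{enumerate}

For (A) see \cite[\S6]{cg}, and also \cite{bbf2}. The normalized series has at
most simple poles along the hyperplanes $\sum k_is_i=\pm1/n$, where
$\sum k_i\alpha_i$ is a positive root, and the normalizing factors do not vanish
in our region. The growth estimate comes with the proof of the continuation. The
rank one estimates and the functional equations cost only powers of the $|m_i|$,
and extension to the convex hull of a tube by Bochner's theorem does not increase
the supremum of a function.

Fact (B) is the periodicity theorem of Kazhdan and Patterson for Kubota's series
of Gauss sums; see \cite[Chapter II]{kp} and \cite{ep}.

Let $T$ be a finite set of primes. When $S$ is replaced by $S\cup T$, we may
replace $R$ by
\[
R_T=R\times\prod_{p\in T}\OO_p^\times/\OO_p^{\times n}
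\]
and keep the generators and Gauss sums of the other primes. If $p\in T$ and $c$
is prime to $T$, then $\{p,c\}=[p,c](\frac cp)$ depends only on the class of $c$
in $R_T$.

\begin{lemma}\label{lem:absorb}
Let $D=\prod p^{\la_p}\in\Lambda\otimes\cC$, where $\la_p$ is $J$-antidominant
for $p\notin T$. Put $f_p=x^{\la_p}$ for $p\in T$ and $f_p=\E_Jx^{\la_p}$ for
$p\notin T$. For $j\in J$ write $\prod_pp^{-B(\la_p,\alpha_j)}=m_jm_j'$, with
$m_j$ prime to $T$ and $m'_j$ composed of primes in $T$. Then
\[
Z[f](s;\Psi)=\xi(D)|D|^{-s}Z_{\Phi_J}(s;m,\Psi^*),\qquad
\Psi^*(C)=\Psi_D(C)\prod_{j\in J}\{m'_j,C_j\}^{-1},
\]
where the series on the right is formed with $S\cup T$.
\end{lemma}

\begin{proof}
The terms on the left are indexed by $DC$, with $C\in\Lambda_J\otimes\cC$ prime
to $T$. Apply \eqref{eq:xi}.
\end{proof}

In particular, by linearity and (A), $\Res_JZ[f]$ is defined whenever $f_p=N_J$
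for almost all $p$.

\begin{lemma}\label{lem:termwise}
Let $J\subset K$, and suppose $f_p=N_K$ for almost all $p$. If $\Re s_i$ is large
for $i\notin J$, then
\[
\Res_JZ[f]=\sum_\delta\Res_JZ\bigl[(f_p^{(\delta_p)})_p\bigr],
\]
where $\delta$ runs over the families of elements of $\Lambda/\Lambda_J$ that are
almost all zero.
\end{lemma}

\begin{proof}
We may assume that the exceptional $f_p$ are monomials. By Lemma
\ref{lem:absorb} for $K$, we may put those primes into $S$, and so assume that
$f_p=N_K$ for all $p$.

By \eqref{eq:E} and Lemma \ref{lem:straighten}, each $N_K^{(\delta_p)}$ is a
combination of polynomials $\E_Jx^\la$ with $\la$ $J$-antidominant. The $\la$
come from a fixed finite set, and the coefficients are bounded by a fixed power
of $|p|$. By Lemma \ref{lem:N}, $N_K^{(0)}=N_J$, and the outer degrees that occur
have nonnegative coordinates.

Let $(s_j)_{j\in J}$ range over a compact subset of the region in (A), and let
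$\Re s_i\geq\sigma$ for $i\notin J$. Lemma \ref{lem:absorb} and (A) give
\[
\prod_{j\in J}(s_j-1/n)\,Z\bigl[(N_K^{(\delta_p)})_p\bigr]\ll
\prod_{p:\,\delta_p\neq0}|p|^{A-\sigma},
\]
with $A$ independent of $\sigma$ and $\delta$. For large $\sigma$ the sum over
$\delta$ therefore converges uniformly, and so represents the continuation of
$\prod_{j\in J}(s_j-1/n)Z[f]$.
\end{proof}

\begin{prop}\label{prop:kill}
Suppose that $f_p=N_J$ for almost all $p$, and that $f_{p_0}\in\RR_J$ for one
prime $p_0$. Then $\Res_JZ[f]=0$.
\end{prop}

\begin{proof}
A factor $x^{n\alpha_j}-v$ of $f_{p_0}$ produces the Euler factor
$|p_0|^{-ns_j}-|p_0|^{-1}$, which vanishes at $s_j=1/n$. By Lemma
\ref{lem:relations} it remains to treat $f_{p_0}=r_{j,\la}$.

By analytic continuation it suffices to show that $\Res_{\{j\}}Z[f]=0$ when the
other variables have large real part. Lemma \ref{lem:termwise}, applied to
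$\{j\}\subset J$, reduces us to the case $J=\{j\}$. We may assume that the
exceptional $f_p$ with $p\neq p_0$ are monomials. Let $T$ be the set of these
primes.

Let $\mathcal L(h)$ be the residue obtained by taking $f_{p_0}=h$. We know that
$\mathcal L(x^{n\alpha_j}h)=v\mathcal L(h)$, so we may assume
$B(\la,\alpha_j)\leq0$. Apply Lemma \ref{lem:absorb} with $\la_{p_0}=\la$ and
with $\la_{p_0}=\la-n\alpha_j$. The two twisted series have the same $\Psi^*$,
and their parameters $m$ differ by the factor $p_0^{2n}$. By (B),
\[
v\,\mathcal L\bigl((1+\T_j)x^{\la-n\alpha_j}\bigr)=\mathcal L\bigl((1+\T_j)x^\la\bigr).
\]
Passing from $\la$ to $\la-n\alpha_j$ increases $t$ by $2$. By \eqref{eq:Tmod},
the last equation becomes
$v^{t+3}\mathcal L(r_{j,\la})=v^{t+1}\mathcal L(r_{j,\la})$. Hence
$\mathcal L(r_{j,\la})=0$.
\end{proof}

We can now prove Theorem \ref{thm:general}. By Lemma \ref{lem:termwise} it
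suffices to compute the residue of $Z[(N^{(\delta_p)})_p]$ for one family
$\delta$. If a Coxeter number exceeds $n$, this residue is zero by Propositions
\ref{prop:span} and \ref{prop:kill}.

In the other case, \eqref{eq:E} and Lemmas \ref{lem:N} and \ref{lem:relations}
give
\[
N\equiv W_J(v)\sum_{w\in{}^JW}\T_w(1),\qquad N^{(0)}=N_J\equiv W_J(v).
\]
So Proposition \ref{prop:span} provides $P_p$, and we may take $P_p^{(0)}=1$.
Because $\RR_J$ is a graded $\C[\Lambda^J]$-module, we have
$N^{(\delta_p)}\equiv P_p^{(\delta_p)}N_J$, with equality if $\delta_p=0$. By
Proposition \ref{prop:kill} we may make this replacement, one prime at a time, at
the finitely many primes with $\delta_p\neq0$.

Finally expand each $P_p^{(\delta_p)}$ into monomials $x^{\mu_p}$, and put
$D=\prod p^{\mu_p}$. Since $\mu_p\in\Lambda^J$, the last factor in \eqref{eq:xi}
is $1$ for every $C\in\Lambda_J\otimes\cC$. Therefore
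\[
Z\bigl[(x^{\mu_p}N_J)_p\bigr](s;\Psi)=\xi(D)|D|^{-s}Z_{\Phi_J}(s;\Psi_D).
\]
The residue of this is $\xi(D)|D|^{-s}\Psi^J(D)$, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm:bb}}\label{sec:bb}

We first show that the constants $\Psi^J(D)$ can be made nonzero.

\begin{lemma}\label{lem:nonzero}
Let $n\geq3$, and let $\Phi_J$ have type $A_{n-2}$. There is a function $\Psi_0$
with $\Res_JZ_{\Phi_J}(s;\Psi_0)=1$.
\end{lemma}

\begin{proof}
The theta representation of the $n$-fold cover of $\GL_{n-1}(\mathbb A_F)$ is
spanned by the residues of Borel Eisenstein series at $s_j=1/n$. It has a nonzero
Whittaker coefficient \cite[\S II.2]{kp}, \cite{cai}. Choose a section whose
residue has nonzero Whittaker coefficient at the identity, and choose $T$ so that
this section is unramified outside $S\cup T$. The Whittaker coefficient of its
Eisenstein series is the series $Z_{\Phi_J}(s;\Psi_s)$ for $S\cup T$
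\cite{bbf,co,mcnamara}. The values of $\Psi_s$ are Jacquet integrals at the
places in $S\cup T$, and are holomorphic for $\Re s_j>0$. So some series for
$S\cup T$ has nonzero residue.

The Cartan determinant $n-1$ is prime to $n$. Hence the functions $\Psi^*$ of
Lemma \ref{lem:absorb}, with $D\in\Lambda_J\otimes\cC$ supported on $T$, span all
functions on $\Lambda_J\otimes R_T$. Thus $\Res_JZ[f](s;\Psi)\neq0$ for some
$\Psi$ and some $f$ with $f_p=x^{\la_p}$, $\la_p\in\Lambda_J$, for $p\in T$, and
$f_p=N_J$ elsewhere.

For the same reason $\Lambda^J\cap\Lambda_J=n\Lambda_J$. By Proposition
\ref{prop:span}, each $x^{\la_p}$ is then congruent to a constant, and so to a
multiple of $N_J$. Proposition \ref{prop:kill} now shows that
$\Res_JZ[N_J](s;\Psi)\neq0$.
\end{proof}

In type $A_r$ we take $\alpha_i=e_{i-1}-e_i$, where $e_0,\dots,e_r$ is the
standard basis of $\Z^{r+1}$. Write
\[
[\nu]=[\nu_0,\dots,\nu_r]=x^{\nu-(0,1,\dots,r)} .
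\]
The dot action permutes the entries of $\nu$. If the entries in positions
$i-1,i$ are $a,b$, then \eqref{eq:T} and Lemma \ref{lem:relations} give
\begin{align}
\T_i[\dots,a,b,\dots]&=vg_{b-a}[\dots,b,a,\dots]&&(0<b-a\leq n),\label{eq:swap1}\\
[\dots,a,b,\dots]&\equiv g_{b-a}[\dots,b,a,\dots]&&(0<b-a<n,\ i\in J).\label{eq:swap2}
\end{align}
For $r\leq n$ it follows from \eqref{eq:swap1} that $\T_w(1)$ is the single term
\[
\langle\nu\rangle=[\nu]\prod_{i<j,\ \nu_i>\nu_j}vg_{\nu_i-\nu_j},\qquad
\nu=w(0,1,\dots,r).
\]
So $N$ is the stable $p$-part of \cite{bbcfh}.

Let $J=\{i+2,\dots,i+n-1\}$, and call the positions $i+1,\dots,i+n-1$ the
\emph{block}. Then $w\in{}^JW$ exactly when $\nu$ increases along the block. By
\eqref{eq:wall}, $\langle\nu\rangle\equiv0$ if the block contains both $0$ and
$n$. Put
\[
G=g_1\cdots g_{n-1},\qquad
\mu=\sum_{j=1}^{n-1}j\alpha_{i+j}=e_i+\dots+e_{i+n-2}+(1-n)e_{i+n-1},\qquad
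X=vGx^\mu .
\]
Then $G^2=v^{1-n}$, $\mu\in\Lambda^J$ and $Q(\mu)=n(n-1)/2$.

\begin{lemma}\label{lem:string}
Suppose that the permutation $\nu^0$ has the entries $c,c+1,\dots,c+n-1$ in
positions $i,\dots,i+n-1$. For $0\leq a\leq n-1$, let $\nu^a$ be obtained by
moving $c+a$ to position $i$, keeping the other entries in order. Then
$\langle\nu^a\rangle\equiv X^a\langle\nu^0\rangle$.
\end{lemma}

\begin{proof}
Display only these $n$ positions, and subtract $c$ from the entries. For
$a\leq n-2$,
\[
x^\mu\,[a,0,\dots,\widehat a,\dots,n-1]=[a+1,1,\dots,\widehat{a+1},\dots,n-1,0].
\]
Move the final $0$ to the front of the block by \eqref{eq:swap2}. This gives
$x^\mu[\nu^a]\equiv g_{a+1}G^{-1}[\nu^{a+1}]$. The coefficient in
$\langle\nu^{a+1}\rangle$ is $vg_{a+1}$ times the one in $\langle\nu^a\rangle$.
Hence $X\langle\nu^a\rangle\equiv\langle\nu^{a+1}\rangle$.
\end{proof}

We record what $X$ contributes to a twisted Euler product. We have
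$G=\epsilon_p|p|^{(n-1)/2}$, where $\epsilon_p=1$ for odd $n$, and
$\epsilon_p=g_{n/2}|p|^{-1/2}=\pm1$ for even $n$. When $s_j=1/n$ for $j\in J$,
\begin{equation}\label{eq:X}
vG\,|p^\mu|^{-s}=\epsilon_p|p|^{-u},\qquad u=s_{i+1}+1-1/n .
\end{equation}
The signs combine with $\xi(d^\mu)$ to give
\[
\kappa(d)=\{d,d\}^{n(n-1)/2}\prod_p\epsilon_p^{\ord_pd}.
\]
For odd $n$ this is $1$. For even $n$ it is the normalized quadratic Gauss sum of
the squarefree part of $d$. By the product formula for the Weil index
\cite{weil}, that sum depends only on the class of $d$ in
$F_S^\times/F_S^{\times2}$. So in both cases $\kappa$ is a function on $R$ with
values $\pm1$.

As a first application take $\Phi=A_{n-1}$ and $i=0$. Lemma \ref{lem:string}
gives $P=1+X+\dots+X^{n-1}$, and so
\begin{equation}\label{eq:bbl}
\Res_JZ_{A_{n-1}}(s;\Psi)=\zeta(nu)^{-1}\sum_{d\in\cC\cap\OO}\kappa(d)\Psi^J(d^\mu)|d|^{-u}.
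\end{equation}
This is a form of the result of \cite{bbl}. It also holds for $n=2$, with $J$
empty.

Now let $\Phi=A_n$, and consider (i). Here $i=0$. Let $\mu'$ and $Y=vGx^{\mu'}$
be the images of $\mu$ and $X$ under the diagram automorphism. Put
$\theta=e_0-e_n\in\Lambda^J$. Then
\[
\mu+\mu'=\theta+n(\alpha_2+\dots+\alpha_{n-1}),\qquad B(\mu,\mu')=n+1,
\]
and hence $XY\equiv v^2G^2v^{n-2}x^\theta=vx^\theta$.

Write $\langle a,b\rangle$ for the term $\langle\nu\rangle$ with $\nu_0=a$,
$\nu_n=b$ and increasing block. It is congruent to zero unless $a$ or $b$ lies in
$\{0,n\}$. Since $g_n=-1$, we have
\[
\langle n,n-1\rangle=-vx^\theta\langle n-1,n\rangle,\qquad
\langle1,0\rangle=-vx^\theta\langle0,1\rangle .
\]
Together with Lemma \ref{lem:string} and its mirror image, these identities give
\begin{align*}
\langle a,n\rangle&\equiv X^a,&\langle0,n-a\rangle&\equiv Y^a&&(0\leq a\leq n-1),\\
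\langle a,0\rangle&\equiv-X^aY^n,&\langle n,n-a\rangle&\equiv-X^nY^a&&(1\leq a\leq n).
\end{align*}
The terms $\langle0,n\rangle$ and $\langle n,0\rangle$ are listed twice. Summing
the $4n-2$ distinct terms, we may take
\[
P=(1-XY)\,\frac{1-X^n}{1-X}\,\frac{1-Y^n}{1-Y}
=(1-X^n)(1-Y^n)(1-q^{n-1}X^nY^n)\,H_1 .
\]
For $D=d^\mu m^{\mu'}$, equation \eqref{eq:xi} gives
\[
\xi(D)=\xi(d^\mu)\,\xi(m^{\mu'})\,\beta(d^\mu,m^{\mu'})\,\{m,d\}.
\]
Theorem \ref{thm:general} and \eqref{eq:X} now give (i), with
\[
\Psi'(d,m)=\kappa(d)\kappa(m)\,\beta(d^\mu,m^{\mu'})\,\Psi^J(d^\mu m^{\mu'}).
\]

In case (ii) we have $i=1$. Put $\mu'=\alpha_1\in\Lambda^J$ and
$y=x^{\alpha_1}$. Now let $\langle a,b\rangle$ be the term with $\nu_0=a$,
$\nu_1=b$ and increasing block. Again $a$ or $b$ must lie in $\{0,n\}$. For $a<b$
we have $\langle b,a\rangle=vg_{b-a}y^{b-a}\langle a,b\rangle$. With Lemma
\ref{lem:string} this gives, in turn,
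\begin{align*}
\langle0,b+1\rangle&\equiv X^{b},&\langle n,b\rangle&\equiv-vy^nX^{n-1+b}&&(0\leq b\leq n-1),\\
\langle b,0\rangle&\equiv vg_by^bX^{b-1},&\langle b,n\rangle&\equiv-vg_by^bX^{n-1+b}&&(1\leq b\leq n-1).
\end{align*}
The sum is
\[
P=\frac{1-X^n}{1-X}\Bigl(1-vX^{n-1}y^n+(1-X)\sum_{b=1}^{n-1}vg_bX^{b-1}y^b\Bigr).
\]
With $y=q^{1/2}Y$ this equals
$(1-X^n)(1-q^{n/2-1}Y^n)(1-q^{n/2}X^nY^n)H_2$. Since $Q(\mu')=1$ and
$B(\mu,\mu')=-1$, we have
\[
\xi(d^\mu m^{\mu'})=\xi(d^\mu)\,\beta(d^\mu,m^{\mu'})\,\{m,m\}\{m,d\}^{-1}.
\]
This gives (ii), with
$\Psi'(d,m)=\kappa(d)\beta(d^\mu,m^{\mu'})\Psi^J(d^\mu m^{\mu'})$.

It remains to prove surjectivity. In both cases
$\Lambda=\Z\mu\oplus\Z\mu'\oplus\Lambda_J$. Given a function $\varphi$ on
$(\Z\mu\oplus\Z\mu')\otimes R$, put
\begin{equation}\label{eq:onto}
\Psi(DC)=\varphi(D)\,\beta(C,D)^{-1}\Psi_0(C)\qquad(C\in\Lambda_J\otimes R),
\end{equation}
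with $\Psi_0$ as in Lemma \ref{lem:nonzero}. Then $\Psi^J(D)=\varphi(D)$. The
other factors in $\Psi'$ never vanish, so $\Psi'$ can be any function. \qed

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:reduction}

For $r>n$ the polynomials $\T_w(1)$ need not be monomials, and we use
\eqref{eq:cgp} in place of a direct summation. Put $I=\{1,\dots,k-1\}$ and
\[
\pi_i=1-vx^{n(e_{i-1}-e_r)}\qquad(1\leq i\leq k).
\]

\begin{prop}\label{prop:factor}
We have $N\equiv W_J(v)\,N_I\,\pi_1\cdots\pi_k$.
\end{prop}

\begin{proof}
We work in $\C[\Z^{r+1}]$ and define $\RR_J$ there. This is harmless, because
everything is graded by total degree. Let $\cB$ be the ring of Laurent
polynomials in $x^{e_0},\dots,x^{e_{k-1}}$ and $z=x^{ne_r}$.

The relations involve only the last $n$ entries of $[\nu]$. If two of these are
congruent modulo $n$, then $[\nu]\equiv0$. Otherwise we can permute them to be
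congruent to $k,\dots,r$, and then use the relations $x^{n\alpha_j}f\equiv vf$.
So the quotient of the Laurent polynomials in the last $n$ variables by the
relations is a graded $\C[z^{\pm1}]$-module generated by $1$. It is zero or free.
In the first case there is nothing to prove. In the second,
$\C[\Z^{r+1}]=\cB\oplus\RR_J$. The projection $L$ onto $\cB$ is $\cB$-linear and
commutes with $\T_i$ for $i\in I$. Put $M=L(N)$.

We first show that $\pi_k$ divides $M$. Let $K=J\cup\{k\}$, and let
$\gamma=e_{k-1}-e_r$ be the highest root of $\Phi_K$, which has type $A_n$. Let
$\bar L$ be $L$ followed by reduction modulo $\pi_k$. For $\alpha\in\Phi_K$ we
have $\bar L\circ x^{n\alpha}=c_\alpha\bar L$, where $c_\alpha$ is multiplicative
in $\alpha$ and
\[
c_{\alpha_j}=v\quad(j\in J),\qquad c_\gamma=v^{-1}.
\]
No $c_\alpha$ equals $1$. By \eqref{eq:I} we also have $\bar L\I_j=0$ for
$j\in J$.

Apply $\bar L$ to the identity \eqref{eq:cgp} for $\Phi_K$. The term of $w$
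vanishes if some reduced word for $w$ begins with a letter of $J$. This leaves
$w=1,\ \sigma_k,\ \sigma_k\sigma_{k+1},\dots$. The term also vanishes if
$w^{-1}\gamma>0$, because then it contains the factor $1-vx^{n\gamma}$. This
leaves only $w=\sigma_k\cdots\sigma_r$. So $\bar L\E_K$ is a multiple of
$\bar L\I_w$.

This $w$ sends $\alpha_k,\dots,\alpha_r$ to
$\alpha_{k+1},\dots,\alpha_r,-\gamma$. Hence
$\bar L\E_K\circ x^{n\alpha_j}=v\bar L\E_K$ for every $j\in K$. By \eqref{eq:E},
$\bar L\E_K$ therefore vanishes on $\RR_K$. But $\Phi_K$ has Coxeter number
$n+1$, so $\RR_K$ is the whole space by Proposition \ref{prop:span}. Thus
$\bar L\E_K=0$. Since $N$ lies in the image of $\E_K$, we get $\bar L(N)=0$.

Next let $i\in I$. Then $\T_iM=vM$, so $\I_iM=(x^{n\alpha_i}-v)M$. If
$M=\pi_{i+1}M'$, it follows that
\[
(x^{n\alpha_i}-v)M=\pi_i\,\I_iM'.
\]
The $\pi_i$ are pairwise nonassociate primes of $\cB$, being linear in $z^{-1}$,
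and they do not divide $x^{n\alpha_i}-v$. By descending induction they all divide
$M$. Write $M=M_0\pi_1\cdots\pi_k$.

By Lemma \ref{lem:N}, the entries $\nu_0,\dots,\nu_{k-1}$ of the monomials of $M$
lie between $0$ and $r$. So those of $M_0$ lie between $0$ and $r-n=k-1$. The
product $\pi_1\cdots\pi_k$ is $W_I$-invariant and lies in $\C[n\Lambda]$, so it
commutes with $\T_i$ for $i\in I$. Hence $W_I(v)M_0=\E_IM_0$.

The only strictly increasing sequence of $k$ integers between $0$ and $k-1$ is
$(0,\dots,k-1)$. By Lemma \ref{lem:straighten}, $M_0$ is therefore a multiple of
$N_I$ by an element of $\C[z^{\pm1}]$. This element is constant, because $M_0$
has total degree zero. Comparing the parts of outer degree zero shows that it is
$L(N_J)=W_J(v)$.
\end{proof}

In Theorem \ref{thm:general} we may thus take $P=N_I\pi_1\cdots\pi_k$. The
factors $\pi_i$ come out as the Euler products
\[
\zeta\bigl(1+n(s_i+\dots+s_r)\bigr)^{-1}=\zeta\bigl(n(s_i+\dots+s_k+1)\bigr)^{-1}.
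\]
What remains is the series of type $A_{r-n}$, with $\Psi'$ the restriction of
$\Psi^J$ to $\Lambda_I\otimes R$.

For surjectivity, choose $\Psi$ in \eqref{eq:bbl}, as in \eqref{eq:onto}, so that
the right side is $\zeta(u)/\zeta(nu)$. This has a pole at $u=1$, that is, at
$s_1=1/n$. So the conclusion of Lemma \ref{lem:nonzero} also holds in type
$A_{n-1}$. The construction \eqref{eq:onto} then shows that $\Psi'$ can be any
function. \qed

\section{Second moments}\label{sec:moments}

We end with two examples in which $\Phi_J$ is reducible:
\begin{enumerate}[(a)]
\item $n\geq3$, $\Phi=A_{2n-1}$, and $J$ is the complement of $\{1,n,n+1\}$;
\item $n=3$, $\Phi=E_6$, and $J$ consists of the three end nodes.
\end{enumerate}
In each case three nodes $i_1,i_2,i_3$ remain, with $i_2$ between the other two.
Put $u_a=s_{i_a}+1-1/n$. Let $e=1$ in case (a) and $e=-1$ in case (b). Write
$\chi_m=(\frac m\cdot)$, and omit from its $L$-functions the primes in $S$ and
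the primes dividing $m$.

\begin{corollary}
For a suitable $\Psi$,
\[
\zeta(nu_1)\zeta(nu_3)\,\Res_JZ_\Phi(s;\Psi)=\sum_{m\in\cC\cap\OO}
\frac{L(u_1,\chi_m^e)\,L(u_3,\bar\chi_m)}{|m|^{u_2}}\,A_m(u_1,u_3).
\]
Here $A_m$ is a product, over $p\mid m$, of rational functions of $|p|^{-u_1}$
and $|p|^{-u_3}$. It has constant term $1$ when $m$ is squarefree.
\end{corollary}

\begin{proof}
Each node $i_a$ is attached to the end of exactly one component of $\Phi_J$, and
that component has type $A_{n-2}$. Define $\mu_a$ and $X_a$ as in Section
\ref{sec:bb}. The $\mu_a$ and $n\Lambda_J$ generate $\Lambda^J$, so $P$ can be
taken to be a polynomial in $X_1,X_2,X_3$.

By Lemma \ref{lem:N}, the terms free of $X_2$ can be computed after deleting the
node $i_2$. Lemma \ref{lem:string} shows that their sum is
$\prod_{a=1,3}(1-X_a^n)/(1-X_a)$. In the same way, the coefficient of the
monomial $X_2$ is $1$.

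Modulo $n$, the pairings $B(\mu_1,\mu_2)$, $B(\mu_2,\mu_3)$ and $B(\mu_1,\mu_3)$
are $e$, $-1$ and $0$. So, up to a nowhere vanishing function of the classes in
$R$, the term of $d_1^{\mu_1}m^{\mu_2}d_3^{\mu_3}$ is twisted by
$\{m,d_1\}^e\{m,d_3\}^{-1}$. We cancel that function by choosing $\Psi$ as in
\eqref{eq:onto}, with $\Psi_0$ a product over the components of $\Phi_J$. For
fixed $m$ the sum over $d_1$ and $d_3$ is then an Euler product, and its factors
at $p\nmid m$ are the ones stated.
\end{proof}

The series in (a) has the shape of the mean square series studied by Diaconu
\cite{diaconu}. The series in (b) has the shape of the series of cubic twists of
Brubaker, Friedberg and Hoffstein \cite{bfh}, for an Eisenstein series on
$\GL_2$. We have not compared the factors $A_m$ with the correction factors in
those papers.

\end{document}
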